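# The price of not knowing the plant: near-optimal online experiment design with noisy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design experiments for an unknown linear system with $n$ states, $m$ bounded inputs and adversarial process noise. One deterministic, efficiently computable policy, using no model and no noise bound, makes the data informative for stabilization. Asymptotically it tolerates a fraction $1/(12\sqrt{2n+m})$ of the noise tolerated by the best experiment of any duration designed with full knowledge of the plant. This holds on a single trajectory for every plant of spectral radius at most one, and for every plant if restarts are allowed. The square-root order is optimal, and predetermined inputs cannot guarantee any positive fraction. A finite-time version serves all control tasks simultaneously, with duration optimal up to logarithms. A second procedure, which is not efficient, covers nonlinear systems.

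## 1. Problem and results

### Setting

Consider
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^n,\quad u_t\in\mathbb R^m,\quad |u_t|\le1 .$$
The matrix $\Theta=[A\ B]$ is unknown, and $w$ has no statistical properties. Vector norms are Euclidean, unmarked matrix norms are operator norms, and $|z|_Z^2=z^\top Zz$.

A *sample* is $z_t=(x_t,u_t,y_t)\in\mathbb R^D$, where $y_t=x_{t+1}$ and $D=2n+m$. A *record* of $T$ samples has Gram matrix $V=\frac1T\sum_t z_tz_t^\top$. For a model $\Theta'=[A'\ B']$, put $N_{\Theta'}=[-\Theta'\ \ I]$. The models consistent with the record under an energy bound and under a samplewise bound form the convex sets
$$\mathcal E_\varepsilon=\{\Theta':N_{\Theta'}VN_{\Theta'}^\top\preceq\varepsilon^2I\}\ \supseteq\ \mathcal B_\varepsilon=\{\Theta':|N_{\Theta'}z_t|\le\varepsilon\text{ for all }t\}.$$
The record has *noise level* $\varepsilon$ if $\Theta\in\mathcal E_\varepsilon$, that is, if $\sum w_tw_t^\top\preceq T\varepsilon^2I$. This holds in particular if all $|w_t|\le\varepsilon$.

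A set of models is *certifiable* if some $K$ and $Q\succ0$ satisfy $(A'+B'K)Q(A'+B'K)^\top\prec Q$ for all its members. For $\mathcal E_\varepsilon$, this is the property decided by the data-based linear matrix inequalities (LMIs) of [4, 5].

Following [10], let $\pi$ be a deterministic causal policy of fixed duration, started at $x_0=0$. Its *tolerance* $\operatorname{tol}(\pi;A,B)$ is the supremum of all $e$ such that, for each $\varepsilon<e$, every record of noise level $\varepsilon$ produced by $\pi$ has certifiable $\mathcal E_\varepsilon$. The *oracle tolerances* are
$$\Gamma_H(A,B)=\sup_{\pi\text{ of duration}\le H}\operatorname{tol}(\pi;A,B),\qquad \Gamma(A,B)=\sup_H\Gamma_H(A,B).$$
Thus the oracle knows the plant when designing its experiment, but its certificate must rest on the data.

### Previous results

For exact data, persistently exciting inputs suffice [2], and online design gives the shortest experiments [1, 3]. Van Waarde [1] calls the extension to noise "arguably the most important problem for future work" and asks for inputs that make the data-based LMIs feasible.

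Sufficient conditions under noise include a robust fundamental lemma [6], universal inputs based on prior knowledge [7], and an online method reaching a prescribed least singular value of the data [8]. With bounded inputs, however, no design works at every noise level, because $w=-Bu$ cancels the input. The basic question is how close one can come to $\Gamma$. For independent stochastic noise, which averages out, asymptotically optimal designs are known for stable plants [11].

For adversarial noise, the best comparisons with an oracle that I know are due to Peregudin and Dinh.

- In [9] they find the exact noise limits of plant-aware, predetermined experiments on scalar plants. They ask how much is lost without plant knowledge.
- In [10] they show that short pulse sequences attain a fraction of $\Gamma$ when the spectral radius is bounded and the spectrum is separated near the unit circle. The fraction depends on these bounds and can vanish as the separation closes. They also treat $A=I+hG$, for fixed $G$ and a known time scale $1/h$.

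### New results

Section 2 defines an algorithm with two parameters, a horizon $H$ and a resolution $\delta>0$. It runs in episodes of $4H$ steps. A *restart* returns the state to an arbitrary point of a fixed bounded set between episodes.

**Theorem 1 (stabilization).**

(a) *There are deterministic policies $\pi_T$ of duration $T$, depending only on $n,m,T$, such that*
$$\liminf_{T\to\infty}\operatorname{tol}(\pi_T;A,B)\ \ge\ \frac{\Gamma(A,B)}{12\sqrt{2n+m}}$$
*for every plant of spectral radius at most one. With restarts, this holds for every plant.*

(b) *Run the algorithm on any plant, from any initial state, with or without restarts. If its samples have norm at most $R$, it stops after*
$$T\le4HD\,\lceil2\log_2(4+R^2/\delta^2)\rceil\tag{1}$$
*steps. If the final record has noise level $\varepsilon$ and*
$$\varepsilon^2+(3+\|\Theta\|^2)\delta^2\le\frac{\Gamma_H^2}{17^2D},$$
*then $\mathcal E_\varepsilon$ is certifiable.*

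No controllability constant, spectral gap or condition number appears in the ratio.

The same record competes with a stronger oracle on every task. A *benchmark of horizon $H$* consists of any finite number of runs from $x_0=0$, each of at most $H$ steps. Its inputs, of norm at most one, may depend on the plant, the task and all earlier observations.

**Theorem 2 (all tasks at once).** *Suppose the algorithm stops with a record of noise level $\varepsilon$. Let $L\ge\|\Theta\|$ satisfy $\delta^2(1+L^2)\le\varepsilon^2/6$, and put $\rho=13\sqrt{D(1+\ln H)}$. For every benchmark of horizon $H$ there is a disturbance with all $|w_t|\le\rho\varepsilon$ for which*
$$\mathcal E_\varepsilon(\text{algorithm})\cap\{\|\Theta'\|\le L\}\ \subseteq\ \mathcal B_{\rho\varepsilon}(\text{benchmark}).\tag{2}$$
*If the right side always lies in $\{\|\Theta'\|<L\}$, the intersection may be omitted.*

So whatever a benchmark can guarantee to certify at noise $\rho\varepsilon$, this one record certifies at noise $\varepsilon$. Examples are identification accuracy, $H_\infty$ performance and dissipativity. Theorem 2 also holds for input/output (ARX) models.

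Section 5 proves lower bounds on the ratio and the duration, and shows that feedback during the experiment is necessary. Section 6 treats nonlinear plants. It also shows that, under samplewise noise bounds, the ratio can be brought arbitrarily close to one by using more time.

## 2. A fundamental lemma for arbitrary data

Sections 2 and 3 assume no plant. Let $z=(x,u,y)\in\mathbb R^n\times\mathbb R^m\times\mathbb R^p=\mathbb R^D$, and fix a known matrix $F$. A *path* is any sequence with $x_{t+1}=Fz_t$. It is parametrized freely and linearly by $x_0$, the $u_t$ and the $y_t$, and it is *from rest* if $x_0=0$. The experimenter sees $x_t$, chooses $u_t$, and then receives an arbitrary $y_t$.

Section 1 is the case $F=[0\ 0\ I]$. For an ARX model $y_t=\Theta(x_t,u_t)+w_t$, the vector $x_t$ stacks past inputs and outputs, and $F$ is the shift.

A *simulator* is a causal linear map sending each input sequence to a path from rest with that input. It can be connected to any causal policy in place of the plant.

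A *kernel* is a sequence $h=(h_0,\dots,h_{H-1})$ of $D\times m$ matrices such that, for every $e\in\mathbb R^m$, the sequence $(h_ke)_k$ is a path from rest with input $e,0,\dots,0$. Kernels form an affine space. Each defines the simulator $z_t=\sum_{k\le t}h_ku_{t-k}$. Put
$$\Lambda(h)=\sum_{k<H}(k+1)h_kh_k^\top .$$
For $Z\succ0$, define
$$\gamma(Z)^2=\max_{\sum|u_t|^2=1}\ \min_{y}\ \sum_{t<2H}|z_t|_Z^2 ,\tag{3}$$
over paths from rest of length $2H$. The inner minimum is a quadratic form in $u$, and $\gamma(Z)^2$ is its largest eigenvalue.

**Algorithm.** Set $M_0=\delta^2I$. For $j=1,2,\dots$:

1. Put $Z_j=M_{j-1}^{-1}$ and $\gamma_j=\gamma(Z_j)$. Let $h^j$ minimize $\operatorname{tr}(Z_j\Lambda(h))$ over kernels.
2. Apply the $4H$-step rule of Lemma 5 with weight $Z_j$. Let $G_j$ be the Gram matrix of these $4H$ samples.
3. Set
$$a_j=\frac{\gamma_j^2}{6},\quad \alpha_j=\frac1{2+2a_j},\quad C_j=\frac{\Lambda(h^j)+\gamma_j^2M_{j-1}}{18D},\quad M_j=M_{j-1}+G_j-\alpha_jC_j .$$
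4. Stop if $\Delta_j:=\det\big(I+\delta^{-2}\sum_{i\le j}G_i\big)\le2^j$.

The matrix $M_j$ records the excitation collected but not yet used to dominate a simulator. An episode requires least-squares solves, one symmetric eigenvector, and polynomially many further arithmetic operations in $H$ and $D$.

**Theorem 3.** *Run $J$ episodes against arbitrary responses $y_t$, with an arbitrary state at the start of each episode. Let $V$ be the Gram matrix of the whole record, and put*
$$\bar V=V+\frac{\delta^2}{J}I,\qquad c_J=72D\,\Delta_J^{1/J}.$$

(a) *Some simulator satisfies $\sum_{t<\tau}z_tz_t^\top\preceq c_J\big(\sum_{t<\tau}|u_t|^2\big)\bar V$ for all inputs and all $\tau\le H$.*

(b) *Some simulator satisfies $z_tz_t^\top\preceq c_J(1+\ln H)\bar V$ for all $t<H$, whenever all $|u_s|\le1$.*

*At the stopping time, $c_J\le144D$. If all samples have norm at most $R$, then (1) holds.*

The fundamental lemma [2] represents every trajectory by the recorded data. Theorem 3 says that every feedback policy can be answered causally by a trajectory that the recorded data dominate.

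## 3. Proof of Theorem 3

For each weight $Z$, Lemma 4 gives simulators whose cost is controlled by $\gamma(Z)^2$. Lemma 5 shows that the experimenter can force excitation of the same order. A determinant argument then converts these scalar comparisons into a matrix inequality.

This scheme follows the ideas of Blackwell approachability [12] and matrix barriers [13]. Lemma 4 combines the standard $H_\infty$ dynamic program [14] with a Hankel-rank estimate in the spirit of [15].

**Lemma 4.** *Let $Z\succ0$ and $\gamma=\gamma(Z)$. There is a simulator of length $2H$ with $\sum|z_t|_Z^2\le\gamma^2\sum|u_t|^2$. There is also a kernel with $\operatorname{tr}(Z\Lambda(h))\le2(n+m)\gamma^2$.*

*Proof.* Fix $g>\gamma$. For $0\le j\le2H$, define over paths starting at $x$
$$f_j(x,\mathbf u)=\min_y\sum_{t<j}\big(|z_t|_Z^2-g^2|u_t|^2\big).$$
This is a quadratic form, convex in $x$. Padding $\mathbf u$ with zeros in (3) gives $f_j(0,\mathbf u)\le(\gamma^2-g^2)|\mathbf u|^2$, so $f_j$ is strictly concave in $\mathbf u$. Hence $P_j(x)=\max_{\mathbf u}f_j(x,\mathbf u)$ is a finite, nonnegative quadratic form, with $P_0=0$.

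For any $x,u$, writing $z=(x,u,y)$,
$$P_{j+1}(x)+g^2|u|^2\ \ge\ \max_{\mathbf u'}\min_y\big[|z|_Z^2+f_j(Fz,\mathbf u')\big]=\min_y\big[|z|_Z^2+P_j(Fz)\big].$$
The exchange is valid because the first bracket is quadratic, strictly convex in $y$ and strictly concave in $\mathbf u'$.

The last minimizer is linear in $(x,u)$. Use it at time $t$ with $j=2H-1-t$, starting from rest. Summing the inequalities gives a simulator $z_t=\sum_{s\le t}S_{ts}u_s$ for which the block matrix $(Z^{1/2}S_{ts})$ has norm at most $g$.

For $0\le i<2H$, consider the submatrix with $t\ge i$ and $s\le i$. If the inputs vanish after time $i$, all samples from time $i$ onward are linear functions of $(x_i,u_i)$. The submatrix therefore has rank at most $n+m$, and squared Frobenius norm at most $(n+m)g^2$. Block $(t,s)$ belongs to $t-s+1$ of these submatrices, so
$$\sum_{s\le t<2H}(t-s+1)\|Z^{1/2}S_{ts}\|_F^2\le2H(n+m)g^2 .$$
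For each $s=0,\dots,H$, the sequence $(S_{s+k,s})_{k<H}$ is a kernel. One of these kernels thus has $\operatorname{tr}(Z\Lambda(h))\le2(n+m)g^2$. Finally, let $g\downarrow\gamma$ and take convergent subsequences of the bounded simulators and kernels. ∎

**Lemma 5.** *Let $Z\succ0$ and $\gamma=\gamma(Z)$. There is a deterministic causal rule with $|u_t|\le1$ such that, for every initial state and all responses,*
$$\frac1{4H}\sum_{t<4H}|z_t|_Z^2\ge\frac{\gamma^2}6 .$$

*Proof.* Let $q=(q_k)_{k<2H}$ be a maximizer in (3), and let $(\xi_k)_{k<2H}$ be its minimizing path. Then $\sum|q_k|^2=1$ and $\sum|\xi_k|_Z^2=\gamma^2$.

There is a vector $b$ such that every path of length $2H$ satisfies
$$\sum_k\xi_k^\top Zz_k=b^\top x_0+\gamma^2\sum_kq_k^\top u_k .\tag{4}$$
Indeed, the left side is linear in $(x_0,u,y)$, and optimality of $\xi$ makes it independent of $y$. When $x_0=0$, we may therefore take $y$ optimal for $u$. The left side is then the bilinear form of the inner minimum in (3), evaluated at $(q,u)$. Since $q$ is an eigenvector with eigenvalue $\gamma^2$, (4) follows.

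Extend $q$ and $\xi$ by zero. For signs $s_0,\dots,s_{2H}$, put
$$r_t=\sum_is_iq_{t-i},\qquad \eta_t=\sum_is_i\xi_{t-i},\qquad u_t=r_t/|r_t|,$$
with $u_t=0$ if $r_t=0$. The input $u_t$ uses only signs with $i\le t$. Apply (4) to the window starting at $i$, multiply by $s_i$, and sum:
$$\sum_t\eta_t^\top Zz_t=\sum_is_ib^\top x_i+\gamma^2\sum_t|r_t| .$$

We use two elementary inequalities:
$$|z|_Z^2\ge\tfrac2{\sqrt3}\eta^\top Zz-\tfrac13|\eta|_Z^2,\qquad \tfrac2{\sqrt3}v\ge v^2-\tfrac19v^4\quad(v\ge0).$$
The second is equivalent to $v(v-\sqrt3)^2(v+2\sqrt3)\ge0$. They give
$$\sum_t|z_t|_Z^2\ge\tfrac2{\sqrt3}\sum_is_ib^\top x_i+\Psi(s),\tag{5}$$
where
$$\Psi(s)=\gamma^2\sum_t\big(|r_t|^2-\tfrac19|r_t|^4\big)-\tfrac13\sum_t|\eta_t|_Z^2 .$$
This is a known polynomial of degree four, and it does not involve the responses.

Let $\mathbb E$ denote the average over independent uniform signs. Then $\sigma_t^2:=\mathbb E|r_t|^2\le1$ and
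$$\mathbb E|r_t|^4=\sigma_t^4+2\sum_{i\ne l}(q_{t-i}^\top q_{t-l})^2\le3\sigma_t^4\le3\sigma_t^2 .$$
Also $\sum_t\sigma_t^2=2H+1$ and $\mathbb E\sum_t|\eta_t|_Z^2=(2H+1)\gamma^2$. Hence $\mathbb E\Psi\ge(2H+1)\gamma^2/3$.

Now use the method of conditional expectations [16]. At time $i\le2H$, having seen $x_i$, choose $s_i$ to maximize
$$\tfrac2{\sqrt3}s_ib^\top x_i+\mathbb E[\Psi\mid s_0,\dots,s_i].$$
The maximum is at least the average of the two choices, which is $\mathbb E[\Psi\mid s_0,\dots,s_{i-1}]$. By telescoping, the right side of (5) is at least $\mathbb E\Psi\ge4H\gamma^2/6$. ∎

To compute these conditional expectations, reduce $\Psi$ using $s_i^2=1$ and delete the monomials containing an unchosen sign.

*Proof of Theorem 3.* Suppose $M_{j-1}\succ0$. Since $2(n+m)+D\le3D$, the two lemmas give
$$\operatorname{tr}(Z_jC_j)\le a_j\le\operatorname{tr}(Z_jG_j).$$
Put $E=I-\alpha_jZ_j^{1/2}C_jZ_j^{1/2}$ and $\tilde G=Z_j^{1/2}G_jZ_j^{1/2}$. As $\alpha_ja_j<1/2$, we have $0\prec E\preceq I$ and $\det E\ge1-\alpha_ja_j$. Therefore $M_j\succ0$, and
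$$\frac{\det M_j}{\det M_{j-1}}=\det(E+\tilde G)\ge\det E\,\big(1+\operatorname{tr}(E^{-1}\tilde G)\big)\ge(1-\alpha_ja_j)(1+a_j)=1+\frac{a_j}2 .$$

Summing the updates gives
$$M_J+\sum_j\alpha_jC_j=\delta^2I+\sum_jG_j=J\bar V.\tag{6}$$
In particular $\prod_j(1+a_j/2)\le\Delta_J$. Since $\alpha_j\ge\frac14(1+a_j/2)^{-1}$, the arithmetic–geometric mean inequality gives $\sum_j\alpha_j\ge\frac J4\Delta_J^{-1/J}$. With $p_j=\alpha_j/\sum_i\alpha_i$, equation (6) yields
$$\sum_jp_j\big(\Lambda(h^j)+\gamma_j^2M_{j-1}\big)\preceq c_J\bar V.\tag{7}$$

(a) Take the simulator of Lemma 4 for $Z_j$. By causality and the inequality $zz^\top\preceq|z|_Z^2Z^{-1}$, it satisfies
$$\sum_{t<\tau}z_tz_t^\top\preceq\Big(\sum_{t<\tau}|u_t|^2\Big)\gamma_j^2M_{j-1}.$$
Average these simulators with weights $p_j$. The map $z\mapsto zz^\top$ is convex in the semidefinite order, so (7) gives (a).

(b) The kernel $h=\sum_jp_jh^j$ has $\Lambda(h)\preceq c_J\bar V$, by convexity and (7). For any $v$, Cauchy–Schwarz gives
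$$(v^\top z_t)^2\le\Big(\sum_{k<H}|h_k^\top v|\Big)^2\le\Big(\sum_{k<H}\frac1{k+1}\Big)v^\top\Lambda(h)v .$$
This proves (b).

For the duration, let $k=\lceil2\log_2(4+R^2/\delta^2)\rceil\ge4$ and $J=Dk$. Bounding the determinant by the trace, and using $k\le2^{k/2}$,
$$\Delta_J\le(1+kR^2/\delta^2)^D\le(k\,2^{k/2})^D\le2^J .$$
So the algorithm stops by episode $Dk$. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Answer each run of the benchmark with the simulator of Theorem 3(b). Let $\Theta'$ belong to the left side of (2). Every simulated sample $z$ satisfies
$$|N_{\Theta'}z|^2\le144D(1+\ln H)\big(\varepsilon^2+\delta^2(1+L^2)\big)\le\rho^2\varepsilon^2 .$$
Taking $\Theta'=\Theta$ shows that the simulated runs are runs of the true plant with $|w_t|\le\rho\varepsilon$. Taking general $\Theta'$ gives (2).

For the last assertion, suppose $\mathcal E_\varepsilon$ contains a model of norm greater than $L$. The segment joining it to $\Theta$ lies in $\mathcal E_\varepsilon$ and contains a model of norm exactly $L$. This contradicts (2). ∎

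For stabilization we avoid the bound $L$ by using the record margin of [10], which builds on [4, 5]. Let $X,U,Y$ have columns $x_t,u_t,y_t$ divided by $\sqrt T$. A record *has margin* $\mu>0$ if some $P\succeq0$ satisfies the LMI
$$|X^\top a+Y^\top b|^2\ge a^\top(P+\mu^2I)a-b^\top Pb\qquad\text{for all }a,b.\tag{8}$$
The next lemma is a variant of the record test in [10]. We include a proof.

**Lemma 6.**

(i) *If a record has margin $\mu>\varepsilon$, then $\mathcal E_\varepsilon$ is certifiable.*

(ii) *If a record has noise level $\mu>0$ and $\mathcal E_{\sqrt2\mu}$ is certifiable, then it has margin $\mu$.*

*Proof.* (i) Put $Q=P+\mu^2I$. By (8), the map $(X^\top a+Y^\top b,\,-P^{1/2}b)\mapsto Q^{1/2}a$ is a well-defined contraction on a subspace. Extend it to a contraction $[G^\top\ \ \hat G^\top]$. Then $XG=Q^{1/2}$ and $YG=P^{1/2}\hat G$.

Set $K=UGQ^{-1/2}$. A model in $\mathcal E_\varepsilon$ has residual $W'=Y-A'X-B'U$ of norm at most $\varepsilon$, and
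$$(A'+B'K)Q^{1/2}=P^{1/2}\hat G-W'G .$$
Hence $(A'+B'K)Q(A'+B'K)^\top\preceq P+W'W'^\top\prec Q$.

(ii) Let $(K,Q)$ be a certificate, and put $\Phi=[X;U]$ and $\hat\Theta=Y\Phi^\dagger$. The least-squares residual $Y-\hat\Theta\Phi$ has norm at most $\mu$, and its rows are orthogonal to those of $\Phi$. So $\hat\Theta+\Xi\in\mathcal E_{\sqrt2\mu}$ whenever $\|\Xi\Phi\|\le\mu$.

The certified closed-loop matrices form a bounded set, so $\Xi\Phi=0$ implies $\Xi[I;K]=0$. Thus $G=\Phi^\dagger[I;K]$ satisfies $\Phi G=[I;K]$, and in particular $XG=I$. The choice $\Xi=\Omega\Phi^\dagger$ with $\|\Omega\|\le\mu$ has closed loop $(Y+\Omega)G$. Consequently
$$|YGx+w|^2_{Q^{-1}}<|x|^2_{Q^{-1}}\qquad\text{whenever }(x,w)\ne0,\ |w|\le\mu|Gx| .$$

The strict S-lemma [17, §2.6.3] states the following for quadratic forms $f,g$ with $g$ positive somewhere: if $f<0$ on $\{g\ge0\}\setminus\{0\}$, then $f+\lambda g$ is negative definite for some $\lambda\ge0$. Apply it with $g=|Gx|^2-|w|^2/\mu^2$. Setting $x=0$ shows $\lambda>0$. After rescaling $Q$, we obtain for all $(x,w)\neq0$
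$$|YGx+w|^2_{Q^{-1}}+|Gx|^2-|w|^2/\mu^2<|x|^2_{Q^{-1}} .$$
Setting $x=0$ gives $P:=Q-\mu^2I\succ0$. Setting $w=\mu^2P^{-1}YGx$ gives $|YGx|_{P^{-1}}^2+|Gx|^2\le|x|_{Q^{-1}}^2$. Now take $x=Qa$:
$$a^\top Qa=(X^\top a+Y^\top b)^\top Gx-b^\top YGx\le\big(|X^\top a+Y^\top b|^2+b^\top Pb\big)^{1/2}(a^\top Qa)^{1/2}.$$
This is (8). ∎

**Lemma 7.** *Let a record have Gram matrix $V$ and noise level $\varepsilon$, and let $c,\beta>0$. Suppose a simulator satisfies $\frac1\tau\sum_{t<\tau}z_tz_t^\top\preceq c(V+\beta I)$ for all $\tau\le H$ and all admissible inputs. If*
$$2c\big(\varepsilon^2+(3+\|\Theta\|^2)\beta\big)<\Gamma_H^2,$$
*then $\mathcal E_\varepsilon$ is certifiable.*

*Proof.* Put $\mu^2=c(\varepsilon^2+(3+\|\Theta\|^2)\beta)$. Choose a policy of duration at most $H$ with tolerance greater than $\sqrt2\mu$, and run it against the simulator. The resulting Gram matrix satisfies $V'\preceq c(V+\beta I)$, so $N_\Theta V'N_\Theta^\top\preceq\mu^2I$.

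The simulated record is therefore a record of the true plant with noise level $\mu$, and hence also $\sqrt2\mu$. Its set $\mathcal E_{\sqrt2\mu}$ is certifiable. By Lemma 6(ii), it satisfies (8) with some $P$.

Since $V\succeq V'/c-\beta I$, the original record satisfies (8) with matrix $P/c+\beta I$ and squared margin $\mu^2/c-2\beta>\varepsilon^2$. Apply Lemma 6(i). ∎

*Proof of Theorem 1.* Part (b) follows from Theorem 3(a) and Lemma 7 with $c=144D$ and $\beta=\delta^2$, because $288<17^2$.

For (a), let $\pi_T$ use $\delta=1$ and $H=\lfloor T^{1/3}\rfloor$. It runs exactly $J=\lfloor T/(4H)\rfloor$ episodes, ignoring the stopping test, and then applies zero inputs.

Assume $\Gamma>0$ and fix $0<\varepsilon_1<\Gamma/(12\sqrt D)$. At any noise level $\varepsilon\le\varepsilon_1$ we have $|w_t|\le\varepsilon_1\sqrt T$. If the spectral radius is at most one, the samples grow at most polynomially in $T$, so $\ln\Delta_J=O(\ln T)$. With restarts, $\ln\Delta_J=O(H+\ln T)$ for every plant. In both cases $\Delta_J^{1/J}\to1$, uniformly over these disturbances.

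By Theorem 3(a), the full record meets the simulator hypothesis of Lemma 7 with
$$c=c_J\,\frac{T}{4HJ}\to72D,\qquad \beta=\frac1J\to0 .$$
Since $\Gamma_H\to\Gamma$ and $144D\varepsilon_1^2<\Gamma^2$, Lemma 7 gives $\operatorname{tol}(\pi_T;A,B)\ge\varepsilon_1$ for all large $T$. ∎

In [10] the inputs range over the cube $|u|_\infty\le1$. Our inputs lie in this cube, and those of the oracle then satisfy $|u|^2\le m$. The same proof gives Theorem 1 for that convention with an extra factor $\sqrt m$.

## 5. Lower bounds

**Proposition 8 (the order $\sqrt D$ is optimal).** *Consider the plants $x_{t+1}=x_t+b^\top u_t+w_t$ with $n=1$ and $|b|=1$.*

(a) *Each has $\Gamma_2\ge1/8$. Moreover, a two-step experiment makes $\mathcal B_{1/5}$ certifiable whenever $|w_t|\le1/5$.*

(b) *For any policies $\pi_T$ independent of $b$, some $b$ has $\liminf_T\operatorname{tol}(\pi_T)\le1/\sqrt m$.*

(c) *For any such policy of duration $T$, there are $b$ and a disturbance bounded by $\varepsilon_0=\sqrt{2\ln(4T)/m}$ for which $\mathcal B_{\varepsilon_0}$ is not certifiable.*

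*Proof.* (a) Apply $u_0=b$ and $u_1=0$. Then $x_1\ge4/5$. Every $(a',b')\in\mathcal B_{1/5}$ has $|b'^\top b-1|\le2/5$ and $|a'-1|\le1/2$. The gain $K=-b$ gives $|a'+b'^\top K|\le9/10$. For two samples and $\varepsilon\le1/8$ we have $\mathcal E_\varepsilon\subseteq\mathcal B_{1/5}$, so $\Gamma_2\ge1/8$.

For (b) and (c), let $u_t$ be the inputs chosen when all observed states are zero. The disturbance $w_t=-b^\top u_t$ produces this record, which the unstabilizable model $(1,0)$ fits exactly.

(b) Some coordinate vector $b$ has $\frac1T\sum(b^\top u_t)^2\le1/m$. One of the $m$ choices works for infinitely many $T$.

(c) Take $b$ uniform in $\{\pm m^{-1/2}\}^m$. Hoeffding's inequality gives $\Pr(|b^\top u_t|>\varepsilon_0)\le2e^{-m\varepsilon_0^2/2}=1/(2T)$. A union bound finishes the proof. ∎

By (c), even under samplewise bounds a constant ratio requires time exponential in $m$. A related phenomenon for FIR identification appears in [18].

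**Proposition 9 (predetermined inputs attain no fraction of $\Gamma$).** *There is an absolute $c_0>0$ with the following property. For every large $k$ there is a family of Schur stable plants with $n=4$, $m=2$ and $\Gamma_{12k}\ge c_0$. For any predetermined input sequences, one for each duration $T$, some plant in the family has $\liminf_T\operatorname{tol}\le1/(2\sqrt k)$.*

*Proof.* Let $O$ be the planar rotation by $\omega$, let $\lambda=1-1/k$, and set
$$A=\begin{bmatrix}\lambda O&0\\ \frac1{2k}O&\lambda O\end{bmatrix},\qquad B=\begin{bmatrix}I\\0\end{bmatrix}.$$
The singular values of $A$ lie in $[1-\frac3{2k},\,1-\frac1{2k}]$.

*The oracle.* Over $2k$ steps, take $u_{2k-1-j}=O^{-j}v_1$ for $j<k$, and $u_{2k-1-j}=O^{-j}v_2$ for $k\le j<2k$. Without noise, this steers $0$ to $k(\Sigma_k\otimes I)(v_1,v_2)$. The $2\times2$ matrix $\Sigma_k$ is independent of $\omega$. Its columns converge to the linearly independent vectors
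$$\int_0^1e^{-s}(1,s/2)\,ds,\qquad\int_1^2e^{-s}(1,s/2)\,ds .$$
Since $\|A\|\le1$, there is an absolute $c>0$ such that, for large $k$, any state of norm at most $ck$ can be steered to any other such state in $2k$ steps.

For $i=1,\dots,4$ in turn, steer in open loop to $ck\,e_i$ and then apply zero input for $k$ steps. This takes $12k$ steps. Let $X_c$ collect the states of the zero-input periods, without normalization. In the absence of noise,
$$X_cX_c^\top=c^2k^2\sum_{j<k}A^j(A^j)^\top\succeq c_1^2k^3I$$
for an absolute $c_1>0$.

Noise of level $\varepsilon$ has Frobenius norm at most $2\varepsilon\sqrt{12k}$. As $\sum_j\|A^j\|\le2k$, it changes $X_c$ by at most $14\varepsilon k^{3/2}$. Every model in $\mathcal E_\varepsilon$ satisfies $\|(A'-A)X_c\|\le2\varepsilon\sqrt{12k}\le7\varepsilon\sqrt k$. For $\varepsilon<c_0:=c_1/28$, it follows that $\|A'-A\|<1/(2k)$. So $K=0$, $Q=I$ is a certificate.

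*Predetermined inputs.* Identify $\mathbb R^2$ with $\mathbb C$. The undisturbed first block of the state is $\zeta_t=\sum_{s<t}(\lambda e^{i\omega})^{t-1-s}u_s$. By Parseval's identity, the mean of $|\zeta_t|^2$ over $\omega$ is at most $1/(1-\lambda^2)\le k$. By Fatou's lemma, some $\omega$ has $\liminf_T\frac1T\sum_{t<T}|\zeta_t|^2\le k$.

The disturbance $w_t=(0,-O\zeta_t/(2k))$ keeps the second block at zero. Its least noise level has $\liminf$ at most $1/(2\sqrt k)$. The unstabilizable model $(\operatorname{diag}(\lambda O,2I),B)$ fits the record exactly. ∎

For exact data, the advantage of online design in [1] is a saving of $nm$ samples. Under noise, Theorem 1 and Proposition 9 show that its advantage is an unbounded factor in noise tolerance, even in fixed dimension.

**Proposition 10 (duration and restarts).** *Let $A=\lambda I$, $B=I$, $n=m\ge2$ and $H\ge2$. Suppose one noise-free trajectory of length $T$ satisfies the conclusion of Theorem 2 with $L=5$ and some ratio $\rho$, where $0<\rho\varepsilon\le1/4$.*

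(a) *If $\lambda=1$, then $T\ge n^{3/2}(H-1)/(20\rho)$.*

(b) *If $\lambda=2$, then $\rho\ge(2^{H-1}-1)/4$.*

*Proof.* For each $e$ in a $1/4$-net of the unit sphere, let the benchmark apply $e$ for $H-1$ steps and then $0$. With $s=\sum_{j<H-1}\lambda^j$, the vectors $x_{H-1}/s$ approximate every unit vector to within $1/2$. So every model in $\mathcal B_{\rho\varepsilon}$ satisfies
$$\|A'-A\|\le4\rho\varepsilon/s.\tag{9}$$
The first samples give $\|B'-B\|\le1$, so $\|\Theta'\|<5$. Therefore (9) holds throughout the set $\mathcal E_\varepsilon$ of the given trajectory.

(a) Split time into at most $\lfloor n/2\rfloor$ intervals of length at most $1+3T/n$. The subspace orthogonal to the first states of these intervals has dimension at least $n/2$. Every state has a projection of norm at most $3T/n$ onto it. So some unit vector $v$ has $\frac1T\sum(v^\top x_t)^2\le18T^2/n^3$. The model with $A'=A+\frac{\varepsilon n^{3/2}}{5T}vv^\top$ and $B'=B$ lies in $\mathcal E_\varepsilon$. Apply (9).

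(b) Take a unit vector $v\perp x_T$. Solving backward gives $|v^\top x_t|\le\sum_{j\ge1}2^{-j}=1$. So $[A+\varepsilon vv^\top\ \ B]\in\mathcal E_\varepsilon$. Apply (9). ∎

When $\rho$ is of order $\sqrt n$ up to logarithms, (a) matches (1) up to logarithms. By (b), a guarantee for all tasks with such a ratio needs restarts on exponentially unstable plants.

## 6. Nonlinear plants, and ratios close to one

Let $x_{t+1}=\Theta\varphi(x_t,u_t)+w_t$, with an arbitrary known feature map $\varphi$. Inputs lie in known sets $\mathcal U(x)$, and a run ends if $\mathcal U(x)$ is empty. All runs, including those of benchmarks, start at a common state $x^\circ$. Samples are now $z=(\varphi(x,u),x^+)\in\mathbb R^D$, and $\mathcal B_\varepsilon$ is defined as before.

**Theorem 11.** *For every $\rho>1$, $\delta>0$ and $H$, there is a procedure independent of $\Theta$, using runs of at most $H$ steps, with the following properties.*

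(a) *Suppose its samples have norm at most $R$, and an integer $k\ge1$ satisfies*
$$J_k:=1+\Big\lfloor\tbinom{D+k-1}{k}\log_2\big(1+(\rho R/\delta)^{2k}\big)\Big\rfloor\le\rho^{2k}.$$
*Then it stops after fewer than $J_k$ runs.*

(b) *Suppose all $|w_t|\le\varepsilon$, $\|\Theta\|\le L$ and $\delta^2(1+L^2)\le\varepsilon^2$. When the procedure stops, every benchmark of horizon $H$ admits a disturbance bounded by $\rho\varepsilon$ for which*
$$\mathcal B_\varepsilon(\text{procedure})\cap\{\|\Theta'\|\le L\}\subseteq\mathcal B_{\rho\varepsilon}(\text{benchmark}).$$

Since $J_k$ grows polynomially in $k$, a suitable $k$ exists for **every** $\rho>1$. Under samplewise bounds, ignorance of the plant therefore costs time but an arbitrarily small amount of noise tolerance. The choice $k=1$ allows both $\rho^2$ and the number of runs to be $O(D\log(2+DR/\delta))$.

The proof combines an explore-or-exploit alternative, as in [19], with the tensor-power device of [20].

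*Proof.* Maintain a symmetric convex body $\mathcal K$, initially the ball of radius $\delta$. Let $\mathcal X_0=\mathbb R^n$ and
$$\mathcal X_{j+1}=\{x:\ \forall u\in\mathcal U(x)\ \ \exists y\in\mathcal X_j\text{ with }(\varphi(x,u),y)\in\rho\mathcal K\}.$$
If $x^\circ\in\mathcal X_H$, stop. Otherwise start a run. At a state outside $\mathcal X_{j+1}$, some input forces either a sample outside $\rho\mathcal K$ or a successor outside $\mathcal X_j$. Apply that input. Within $H$ steps a sample $z\notin\rho\mathcal K$ occurs. Replace $\mathcal K$ by $\operatorname{conv}(\mathcal K\cup\{\pm z\})$ and repeat.

(b) At termination, the sets $\mathcal X_j$ provide responses that keep every benchmark sample in $\rho\mathcal K$. Each $\Theta'$ on the left side has $|N_{\Theta'}z|\le\varepsilon$ on the initial ball and on the recorded samples, hence on $\mathcal K$. So it has residual at most $\rho\varepsilon$ on the benchmark's samples. This includes $\Theta$ itself, so those responses arise from an admissible disturbance.

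(a) Suppose $J=J_k$ samples $z_1,\dots,z_J$ are added. By separation, there are vectors $v_i$ with $|v_i|\le1/\delta$, with $|v_i^\top z_l|\le1$ for $l<i$, and with $v_i^\top z_i>\rho$.

Work in the space of symmetric $k$-tensors, of dimension $d=\binom{D+k-1}k$. Put $\psi_i=z_i^{\otimes k}$, $b_i=v_i^{\otimes k}$ and $M_i=\delta^{2k}I+\sum_{l\le i}\psi_l\psi_l^\top$. Then
$$b_i^\top M_{i-1}b_i\le i\le\rho^{2k}<(b_i^\top\psi_i)^2 .$$
By Cauchy–Schwarz, $\psi_i^\top M_{i-1}^{-1}\psi_i>1$, so the determinant at least doubles at each step. Therefore
$$2^J\le\big(1+J(R/\delta)^{2k}\big)^d\le\big(1+(\rho R/\delta)^{2k}\big)^d,$$
which contradicts the definition of $J_k$. ∎

## 7. What is not proved

The results concern process or equation noise. Sensor noise, which [10] treats on its restricted plant classes, is not covered. Those classes also include exponentially unstable plants without restarts. Proposition 10(b) rules out removing restarts for all tasks at once, but I do not know whether Theorem 1(a) needs them. The lower bound for stabilization uses $n=1$, so it leaves open the best dependence on $n$ for fixed $m$. Theorem 11 makes no claim of computational efficiency.

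## References

1. H. J. van Waarde, Beyond persistent excitation: online experiment design for data-driven modeling and control, *IEEE Control Syst. Lett.* 6 (2022); arXiv:2102.11193.
2. J. C. Willems, P. Rapisarda, I. Markovsky, B. De Moor, A note on persistency of excitation, *Systems Control Lett.* 54 (2005).
3. M. K. Camlibel, H. J. van Waarde, P. Rapisarda, The shortest experiment for linear system identification, *Systems Control Lett.* (2025); arXiv:2407.12509.
4. H. J. van Waarde, M. K. Camlibel, M. Mesbahi, From noisy data to feedback controllers: nonconservative design via a matrix S-lemma, *IEEE Trans. Automat. Control* 67 (2022).
5. H. J. van Waarde, M. K. Camlibel, J. Eising, H. L. Trentelman, Quadratic matrix inequalities with applications to data-based control, *SIAM J. Control Optim.* 61 (2023).
6. J. Coulson, H. J. van Waarde, J. Lygeros, F. Dörfler, A quantitative notion of persistency of excitation and the robust fundamental lemma, *IEEE Control Syst. Lett.* 7 (2023).
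7. A. Shakouri et al., Experiment design for set-membership identification: from prior knowledge to universal inputs, arXiv:2607.00844.
8. *Beyond full row rank: online input design for data-driven control*, arXiv:2612.03118.
9. A. Peregudin, N. T. Dinh, Exact noise limits for bounded scalar stabilization experiments, arXiv:2609.39895.
10. A. Peregudin, N. T. Dinh, Minimal experiments for robust stabilization: information, spectral geometry, and duration, arXiv:2610.02187.
11. A. Wagenmaker, M. Simchowitz, K. Jamieson, Task-optimal exploration in linear dynamical systems, *ICML* (2021); arXiv:2102.05214.
12. D. Blackwell, An analog of the minimax theorem for vector payoffs, *Pacific J. Math.* 6 (1956).
13. J. Batson, D. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, *SIAM J. Comput.* 41 (2012).
14. T. Başar, P. Bernhard, *$H^\infty$-Optimal Control and Related Minimax Design Problems*, Birkhäuser, 1995.
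15. S. Boyd, J. Doyle, Comparison of peak and RMS gains for discrete-time systems, *Systems Control Lett.* 9 (1987).
16. N. Alon, J. Spencer, *The Probabilistic Method*, Wiley.
17. S. Boyd, L. El Ghaoui, E. Feron, V. Balakrishnan, *Linear Matrix Inequalities in System and Control Theory*, SIAM, 1994.
18. M. A. Dahleh, T. V. Theodosopoulos, J. N. Tsitsiklis, The sample complexity of worst-case identification of FIR linear systems, *Systems Control Lett.* 20 (1993).
19. M. Kearns, S. Singh, Near-optimal reinforcement learning in polynomial time, *Machine Learning* 49 (2002).
20. A. Barvinok, Thrifty approximations of convex bodies by polytopes, *Int. Math. Res. Not.* (2014).
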